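\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qbins}[2]{{\textstyle\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of Warnaar's theorem]{The generalized Borwein
conjecture: a short proof of Warnaar's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For all coprime integers $a>b\geq 1$, Warnaar found a doubly-bounded
polynomial identity which implies Rogers--Ramanujan-type identities for the
moduli $2ab\pm1$ and a case of Bressoud's generalized Borwein conjecture.
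We give a short proof of the whole family, starting from the definition of
the $q$-binomial coefficient. Two first-order recurrences take the place of
the $q$-Saalsch\"utz and $q$-Dougall sums, and the positive side of the
identity is then read off from a single run of Euclid's algorithm.
\end{abstract}

\maketitle

\section{Introduction}
Around 1990 P.~Borwein noticed that the coefficients of
$\prod_{k=1}^n(1-q^{3k-2})(1-q^{3k-1})$ seem to follow the sign pattern
$+--$. Andrews \cite{Andrews95} recast the problem in terms of the
$q$-binomial coefficients
\begin{equation*}
\qbin{n}{m}=\frac{(q)_n}{(q)_m(q)_{n-m}},\qquad
(q)_n=(1-q)(1-q^2)\cdots(1-q^n),
\end{equation*}
which we take to be zero unless $0\leq m\leq n$. The pattern was eventually
confirmed by Wang \cite{Wang22}, using analytic estimates. Long before this,
Bressoud \cite{Bressoud96} had placed it in a larger conjecture on the
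polynomials
\begin{equation*}
G(N,M;\alpha,\beta,K)=\sum_{j\in\Z}(-1)^j
q^{\frac12Kj((\alpha+\beta)j+\alpha-\beta)}\qbin{M+N}{N-Kj}.
\end{equation*}
\begin{conjecture}[Bressoud]\label{conj}
Suppose that $K\geq1$ and $N,M,\alpha K,\beta K\geq0$ are integers, that
$\beta-K\leq N-M\leq K-\alpha$, and that $1\leq\alpha+\beta\leq2K-1$, the
last two inequalities being strict if $K=2$. Then no coefficient of
$G(N,M;\alpha,\beta,K)$ is negative.
\end{conjecture}
Warnaar \cite{Warnaar01} proved this for $G(L,L;b,b+1/a,a)$, with $a>b\geq1$
coprime, by writing that polynomial as a sum of positive terms. The first
instance is Bressoud's finite form \cite{Bressoud81} of the first
Rogers--Ramanujan identity,
\begin{equation*}
G(L,L;1,3/2,2)=\sum_{n=0}^Lq^{n^2}\qbin{L}{n}.
\end{equation*}
These formulas are limits of the main theorem of \cite{Warnaar01}, restated
below as Theorem~\ref{main}. The purpose of this note is to simplify its proof.

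Warnaar's argument, the only one for the full theorem that we know of, has
three parts. A root identity, for $a=b=1$, is obtained as a limit of Rogers'
$q$-Dougall sum. The Burge transform, which is derived from the
$q$-Saalsch\"utz sum, leads from one pair $(a,b)$ to the next. An induction
then identifies the outcome. It treats four ranges of $a/b$ separately, each
time bordering a matrix and renaming the variables. A further change of
variables reconciles the two continued fractions of a rational number.

We keep the plan of growing a tree of identities from a root. This plan is due
to Burge \cite{Burge93}, and Foda, Lee and Welsh \cite{FLW98} developed it in
terms of continued fractions. What changes is the work needed in each part.
The transform is obtained by adding two term ratios, and the root by a chain
of three equalities, so that no summation theorem is used. The four cases
disappear, because in suitable coordinates every subtraction in Euclid's
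algorithm contributes the same factor to the summand. Finally, the argument
applies to either continued fraction, so their equivalence needs no separate
proof.

Our two recurrences have antecedents. Elementary proofs of the
$q$-Saalsch\"utz sum are well known; see for example \cite{Dhar24}.
Our proof of the transform is a creative telescoping in the sense of Wilf and
Zeilberger \cite{WZ92}, and the splitting \eqref{split} behind it is a
degenerate form of the one with which Rosengren \cite{Rosengren07} proves
Jackson's sum. For the root, the closest work is that of Cigler
\cite{Cigler07}. He found the recurrence \eqref{rootrec} by computer, and he
also proved the root by a longer calculation with Pascal's rule. Our proof
combines the first step of that calculation with a reflection of the
summation index, a device of Paule \cite{Paule94}.

\section{The Burge transform}
Throughout, $q$ is an indeterminate unless stated otherwise. Apart from
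$\qbins{n}{m}=\qbins{n}{n-m}$ we need two immediate consequences of the
definition:
\begin{align}
(1-q^{n-m})\qbin{n}{m}&=(1-q^n)\qbin{n-1}{m}&&(n,m\in\Z),\label{absorb}\\
\qbin{n}{m}&=\qbin{n-1}{m}+q^{n-m}\qbin{n-1}{m-1}&&(n\geq1,\ m\in\Z).
\label{pascal}
\end{align}
For integers $L,M,a,b$ put
\begin{equation*}
\B(L,M,a,b)=\qbin{L+M+a-b}{L+a}\qbin{L+M-a+b}{L-a}.
\end{equation*}
This vanishes unless $|a|\leq L$ and $|b|\leq M$, and
\begin{equation}\label{sym}
\B(L,M,a,b)=\B(L,M,-a,-b)=\B(M,L,b,a).
\end{equation}
Let $\br{x}{y}=(1-q^{x+y})(1-q^{x-y})$. Since
$q^{-x}\br{x}{y}=(q^x+q^{-x})-(q^y+q^{-y})$, we have
\begin{equation}\label{split}
\br{x}{y}+q^{x-y}\br{y}{z}=\br{x}{z}.
\end{equation}
Applying \eqref{absorb} to both factors of $\B$ gives the first of the
following relations, and \eqref{sym} turns it into the second:
\begin{align}
\br{M}{b}\,\B(L,M,a,b)&=\br{L+M}{a-b}\,\B(L,M-1,a,b),\label{recM}\\
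\br{L}{a}\,\B(L,M,a,b)&=\br{L+M}{a-b}\,\B(L-1,M,a,b).\label{recL}
\end{align}
Both hold for all integers $L,M,a,b$.

\begin{theorem}[Burge]\label{burge}
If $L,M,a,b$ are nonnegative integers, then
\begin{equation}\label{transform}
\sum_{i=0}^Lq^{i^2}\qbin{2L+M-i}{2L}\B(L-i,i,a,b)=q^{b^2}\B(L,M,a+b,b).
\end{equation}
\end{theorem}
\begin{proof}
Denote the summand by $u(M,i)$. It vanishes unless $b\leq i\leq\min(L,M)$, so
we may sum over all $i\in\Z$. We have
\begin{align*}
\br{M}{i}\,u(M,i)&=\br{L+M}{L-i}\,u(M-1,i),\\
q^{M-i-1}\br{i+1}{b}\,u(M,i+1)&=q^{M+i}\br{L-i}{a}\,u(M-1,i).
\end{align*}
The first line is \eqref{absorb}, multiplied by $1-q^{M+i}$. In the second the
displayed $q$-binomial coefficient of \eqref{transform} is the same on both
sides, and by \eqref{recM} and \eqref{recL}
\begin{equation*}
\br{i+1}{b}\,\B(L-i-1,i+1,a,b)=\br{L-i}{a}\,\B(L-i,i,a,b),
\end{equation*}
each side being $\br{L}{a-b}\,\B(L-i-1,i,a,b)$.
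Sum the two lines over $i$ and add them. By \eqref{split}, used once on each
side, the result is
\begin{equation*}
\br{M}{b}\sum_iu(M,i)=\br{L+M}{a}\sum_iu(M-1,i).
\end{equation*}
By \eqref{recM} the right side of \eqref{transform} obeys the same recurrence,
and $\br{M}{b}\neq0$ for $M>b$. It remains to check $M\leq b$.
If $M<b$ or $L<a+b$, both sides of \eqref{transform} vanish. If $M=b$ and
$L\geq a+b$, only $i=b$ contributes, and both sides equal
$q^{b^2}\qbins{L-a+b}{2b}$.
\end{proof}

\section{The generalized Borwein conjecture}
For positive integers $a,b$ and nonnegative integers $L,M$ let
\begin{equation}\label{Sdef}
S_{a,b}(L,M)=\sum_{j\in\Z}(-1)^jq^{abj^2+j(j+1)/2}\,\B(L,M,aj,bj).
\end{equation}
We begin with the root of the tree.
\begin{lemma}\label{root}
We have $S_{1,1}(L,M)=\qbins{L+M}{L}$.
\end{lemma}
\begin{proof}
Put $N=L+M$ and $w_j=(-1)^jq^{j(3j+1)/2}$, so that
$S_{1,1}(L,M)=\sum_jw_j\qbins{N}{L+j}\qbins{N}{L-j}$. For $M\geq1$,
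\begin{equation}\label{rootrec}
\begin{split}
(1-q^M)S_{1,1}(L,M)&=\sum_jw_j(1-q^{M-j})\qbin{N}{L+j}\qbin{N}{L-j}\\
&=(1-q^N)\sum_jw_j\qbin{N-1}{L+j}\qbin{N}{L-j}\\
&=(1-q^N)S_{1,1}(L,M-1).
\end{split}
\end{equation}
The first equality holds because $q^{-j}w_j=w_{-j}$, and the second is
\eqref{absorb}. For the third, apply \eqref{pascal} to $\qbins{N}{L-j}$. The
extra sum this produces is
\begin{equation*}
q^M\sum_j(-1)^jq^{3j(j+1)/2}\qbin{N-1}{L+j}\qbin{N-1}{L-j-1},
\end{equation*}
in which the terms $j$ and $-1-j$ cancel. As $S_{1,1}(L,0)=1$, the lemma
follows.
\end{proof}

We next recall Warnaar's positive sums. Let $a>b\geq1$ be coprime, and fix any
continued fraction with positive integer entries for
\begin{equation}\label{cf}
\frac{\max(b,a-b)}{\min(b,a-b)}=[a_0,\dots,a_r].
\end{equation}
In \cite{Warnaar01} this number is written as
$(a/b-1)^{\operatorname{sign}(a-2b)}$. Put $t_l=a_0+\dots+a_{l-1}$,
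$T=\{t_1,\dots,t_{r+1}\}$ and $d=t_{r+1}$. Let $C$ be the $d\times d$ matrix
with
\begin{equation*}
C_{k,l}=\begin{cases}
2\delta_{k,l}-\delta_{k,l+1}-\delta_{k,l-1}&\text{if $k\notin T$,}\\
\delta_{k,l}-\delta_{k,l+1}+\delta_{k,l-1}&\text{if $k\in T$.}
\end{cases}
\end{equation*}
For a vector $m=(m_1,\dots,m_d)\in\Z_+^d$ of nonnegative integers, set
$n_k=L\delta_{k,1}-(Cm)_k$ and
\begin{equation*}
W(m)=q^{mCm}\qbin{m_d+n_d}{m_d}\prod_{k=1}^{d-1}\qbin{2m_k+n_k}{2m_k}.
\end{equation*}
Then
\begin{align}
F_{a,b}(L,M)&=\sum_{m\in\Z_+^d}\qbin{2L+M-m_1}{2L}W(m)
&&\text{if $a\leq2b$,}\label{F1}\\
F_{a,b}(L,M)&=\sum_{m\in\Z_+^d}q^{L(L-2m_1)}\qbin{L+M+m_1}{2L}W(m)
&&\text{if $a\geq2b$.}\label{F2}
\end{align}

\begin{theorem}[{Warnaar \cite[Thm.~3.1]{Warnaar01}}]\label{main}
Let $a>b\geq1$ be coprime and let $L,M\geq0$ be integers. Then
\begin{equation*}
\sum_{j\in\Z}(-1)^jq^{\frac12j((2ab+1)j+1)}\B(L,M,aj,bj)=F_{a,b}(L,M).
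\end{equation*}
This holds for each choice of continued fraction in \eqref{cf} and, when
$a=2b$, for each of \eqref{F1} and \eqref{F2}.
\end{theorem}
The left side is $S_{a,b}(L,M)$. The proof occupies Section~\ref{secproof}.
As an illustration, take $(a,b)=(5,2)$ and $3/2=[1,2]$. Then $T=\{1,3\}$, and
the theorem reads
\begin{multline}\label{example}
\sum_{j\in\Z}(-1)^jq^{\frac12j(21j+1)}\B(L,M,5j,2j)\\
=\sum_{m_1,m_2,m_3\geq0}q^{(L-m_1)^2+m_2^2+(m_2-m_3)^2}
\qbins{L+M+m_1}{2L}\qbins{L+m_1-m_2}{2m_1}\qbins{m_1+m_3}{2m_2}
\qbins{m_2}{m_3}.
\end{multline}
The link with Conjecture~\ref{conj} is as follows.
\begin{corollary}[Warnaar]
If $a>b\geq1$ are coprime, then $G(L,L;b,b+1/a,a)$ has no negative
coefficient.
\end{corollary}
\begin{proof}
Multiply the theorem by $(q)_{2L}$, take $|q|<1$ and let $M\to\infty$. Since
$(q)_{2L}\B(L,M,aj,bj)\to\qbins{2L}{L-aj}$, the left side tends to
$G(L,L;b,b+1/a,a)$. The right side, which has $m_k\leq L$ for all $k$ by
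\eqref{chain} below, tends to a finite sum of powers of $q$ times products of
$q$-binomial coefficients.
\end{proof}
The Rogers--Ramanujan-type identities for the moduli $2ab\pm1$ come from
Theorem~\ref{main} and its $q\to1/q$ counterpart on letting both $L$ and $M$
tend to infinity; see \cite[\S3]{Warnaar01}.

\section{Proof of Theorem \ref{main}}\label{secproof}
The sums \eqref{Sdef} satisfy
\begin{align}
S_{a,b}(L,M)&=S_{b,a}(M,L),\label{swap}\\
S_{a,b}(L,M)&=\sum_{i=0}^Lq^{i^2}\qbin{2L+M-i}{2L}S_{a-b,b}(L-i,i)
\qquad(a>b).\label{subtract}
\end{align}
The first rule comes from \eqref{sym}. For the second, apply
Theorem~\ref{burge} to the pair $((a-b)|j|,b|j|)$, remove the absolute values
by \eqref{sym}, multiply by $(-1)^jq^{(a-b)bj^2+j(j+1)/2}$ and sum over $j$.
So we may exchange the indices of $S$, or subtract the second from the first.
These are the moves of Euclid's algorithm, and they end at Lemma~\ref{root}.

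\subsection{Running the algorithm}
Let $E$ consist of $t_1,\dots,t_r$, together with $0$ if we are proving
\eqref{F1}. This will be the set of steps at which we exchange. Put
$(x_0,y_0)=(a,b)$, $m_{-1}=L+M$ and $m_0=L$, and for $0\leq k<d$ define
\begin{equation*}
(x_{k+1},\,y_{k+1},\,i_k)=\begin{cases}
(x_k-y_k,\ y_k,\ m_k-m_{k+1})&\text{if $k\notin E$,}\\
(y_k,\ x_k-y_k,\ m_{k+1})&\text{if $k\in E$.}
\end{cases}
\end{equation*}
By \eqref{cf}, $x_1/y_1=[a_0,\dots,a_r]$. Each later step lowers the leading
entry of the continued fraction by one, except at $k=t_1,\dots,t_r$, where
that entry has reached $1$ and is deleted. Hence $x_k>y_k>0$ for $k<d$, and
$x_d/y_d=[1]$. Coprimality is preserved, so $x_d=y_d=1$.

Write $s_k=S_{x_k,y_k}(m_k,m_{k-1}-m_k)$. By the definitions, and by
\eqref{swap} if $k\in E$, we have $S_{x_k-y_k,y_k}(m_k-i_k,i_k)=s_{k+1}$.
Thus \eqref{subtract} takes the same form at every step:
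\begin{equation*}
s_k=\sum_{m_{k+1}=0}^{m_k}q^{i_k^2}\qbin{m_{k-1}+m_k-i_k}{2m_k}s_{k+1}.
\end{equation*}
Now $s_0=S_{a,b}(L,M)$, while $s_d=\qbins{m_{d-1}}{m_d}$ by Lemma~\ref{root}.
Therefore
\begin{equation}\label{chain}
S_{a,b}(L,M)=\sum_{L\geq m_1\geq\dots\geq m_d\geq0}\qbin{m_{d-1}}{m_d}
\prod_{k=0}^{d-1}q^{i_k^2}\qbin{m_{k-1}+m_k-i_k}{2m_k}.
\end{equation}

\subsection{Reading off the result}
The sum \eqref{chain} is $F_{a,b}(L,M)$, term by term. Indeed, the rows of $C$
say that
\begin{equation}\label{rows}
n_k=m_{k-1}-m_k-i_k\quad(1\leq k<d),\qquad n_d=m_{d-1}-m_d,
\end{equation}
and, since $d\in T$,
\begin{equation*}
mCm=\sum_{k=1}^dm_k^2+\sum_{\substack{1\leq k<d\\ k\notin T}}
(m_k^2-2m_km_{k+1})=m_1^2+\sum_{k=1}^{d-1}i_k^2.
\end{equation*}
So the summand of \eqref{chain}, without its factor $k=0$, is
$q^{-m_1^2}W(m)$. That factor has $i_0=m_1$ for \eqref{F1} and $i_0=L-m_1$ for
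\eqref{F2}, and in either case it supplies exactly the rest of the summand.

Finally, the ranges of summation agree. If $m\in\Z_+^d$ and $W(m)\neq0$, then
all $n_k\geq0$, and in particular $m_{d-1}\geq m_d$. For $1\leq k<d$, the
inequality $m_k\geq m_{k+1}$ gives $i_k\geq0$, and so $m_{k-1}\geq m_k$ by
\eqref{rows}. Descending on $k$ we obtain $L\geq m_1\geq\dots\geq m_d$.
This proves Theorem~\ref{main}. \qed

\medskip
In the example \eqref{example} we have $E=\{1\}$, the run is
$(5,2)\to(3,2)\to(2,1)\to(1,1)$, and $(i_0,i_1,i_2)=(L-m_1,m_2,m_2-m_3)$.

\section{Outlook: what does the root decide?}
The weight $(-1)^jq^{j(j+1)/2}$ in \eqref{Sdef} matters only in
Lemma~\ref{root}. The rules \eqref{swap} and \eqref{subtract} hold for any
weight depending on $j$ alone, so a different weight changes only the factor
$\qbins{m_{d-1}}{m_d}$ in \eqref{chain}. For instance, Burge's evaluation
\cite[p.~217]{Burge93}
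\begin{equation*}
\sum_{j\in\Z}(-1)^jq^{j^2}\B(L,M,j,j)=\qbin{L+M}{L}_{q^2}
\end{equation*}
shows that $\sum_j(-1)^jq^{abj^2}\B(L,M,aj,bj)$ is given by the sum
\eqref{chain} with that one factor taken in base $q^2$. This is the tree for
even moduli in \cite[\S7]{Warnaar01}. The further family in
\cite[\S5]{Warnaar01} starts from a different root, which we have not
treated. Nor does the method reach the polynomial $G(n,n;4/3,5/3,3)$ of
Borwein's original problem, since in the corollary above the parameter
$\alpha=b$ is always an integer.

\begin{thebibliography}{99}

\bibitem{Andrews95}
G. E. Andrews,
\textit{On a conjecture of Peter Borwein},
J. Symbolic Comput. \textbf{20} (1995), 487--501.

\bibitem{Bressoud81}
D. M. Bressoud,
\textit{Some identities for terminating $q$-series},
Math. Proc. Camb. Phil. Soc. \textbf{89} (1981), 211--223.

\bibitem{Bressoud96}
D. M. Bressoud,
\textit{The Borwein conjecture and partitions with prescribed hook
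differences},
Electron. J. Combin. \textbf{3} (1996), \#4.

\bibitem{Burge93}
W. H. Burge,
\textit{Restricted partition pairs},
J. Combin. Theory Ser. A \textbf{63} (1993), 210--222.

\bibitem{Cigler07}
J. Cigler,
\textit{Simple proofs of Bressoud's and Schur's polynomial versions of the
Rogers--Ramanujan identities},
arXiv:math/0701802.

\bibitem{Dhar24}
A. Dhar,
\textit{Pfaff's method revisited},
arXiv:2405.08705.

\bibitem{FLW98}
O. Foda, K. S. M. Lee and T. A. Welsh,
\textit{A Burge tree of Virasoro-type polynomial identities},
Int. J. Mod. Phys. A \textbf{13} (1998), 4967--5012.

\bibitem{Paule94}
P. Paule,
\textit{Short and easy computer proofs of the Rogers--Ramanujan identities and
of identities of similar type},
Electron. J. Combin. \textbf{1} (1994), \#R10.

\bibitem{Rosengren07}
H. Rosengren,
\textit{An elementary approach to $6j$-symbols (classical, quantum, rational,
trigonometric, and elliptic)},
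Ramanujan J. \textbf{13} (2007); arXiv:math/0312310.

\bibitem{Wang22}
C. Wang,
\textit{An analytic proof of the Borwein conjecture},
Adv. Math. \textbf{394} (2022), Paper No. 108028.

\bibitem{Warnaar01}
S. O. Warnaar,
\textit{The generalized Borwein conjecture. I. The Burge transform},
in \textit{$q$-Series with Applications to Combinatorics, Number Theory, and
Physics}, Contemp. Math. \textbf{291} (AMS, Providence, RI, 2001);
arXiv:math/0011220.

\bibitem{WZ92}
H. S. Wilf and D. Zeilberger,
\textit{An algorithmic proof theory for hypergeometric (ordinary and ``$q$'')
multisum/integral identities},
Invent. Math. \textbf{108} (1992), 575--633.

\end{thebibliography}

\end{document}
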